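# Exact critical wetting of two segregated Bose-Einstein condensates at a Robin wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two segregated Bose-Einstein condensates are considered at a wall which imposes the Dirichlet condition on the first condensate and the Robin condition on the second. We determine the wetting phase diagram at two-phase coexistence from the full Gross-Pitaevskii equations, for all couplings, healing lengths and positive finite extrapolation lengths. The equations are reduced exactly to an order-preserving planar system, which shows that at most one adsorbed film exists. Two results follow. a) The wetting boundary is given by the largest zero of an associated Legendre function, and it never meets the nucleation boundary. b) The wetting transition is always critical. Its exponent is $2-\alpha_s=\max\{2,1/(1-\mu)\}$, where $\mu=(\xi_2/\xi_1)\sqrt{2(K-1)}$, with a logarithmic correction at $\mu=1/2$.

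**PACS:** 03.75.Hh, 68.03.Cd, 68.08.Bc

## 1. Introduction

One component of an immiscible mixture of Bose-Einstein condensates can displace the other from an optical wall. Indekeu and Van Schaeybroeck [1] predicted this wetting transition in Gross-Pitaevskii (GP) theory. When both condensates vanish at the wall, they found it to be of first order and located at

$$\sqrt{K-1}=\beta_D:=\frac{\sqrt2}{3}\Big(\frac1\xi-\xi\Big). \tag{1.1}$$

Here $K=g_{12}/\sqrt{g_{11}g_{22}}>1$, and $\xi=\xi_2/\xi_1$ is the ratio of the healing lengths. In [2], this curve is derived as a nucleation line and checked numerically against Antonov's rule. The same work finds critical wetting at soft walls, by an expansion in the turn-on length of the wall. The interface potential at a hard wall is studied in [3]. For three components, [4] gives exact nucleation lines and numerically computed critical wetting points.

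Quyet, Thu, Tam and Phat [5] considered a wall with the Dirichlet condition for condensate 1 and the Robin condition for condensate 2. Using the double-parabola approximation [6], they ordered the Neumann, Robin and Dirichlet tensions and drew an approximate wetting line. The order of the transition was left open. Here we solve the wetting problem for their model without approximation.

Let $z$ be the distance from the wall in units of $\xi_1$, and let $u,v$ be the wave functions divided by their bulk values. Put $\beta=\sqrt{K-1}$ and $c=\xi_1/\lambda_2\in(0,\infty)$, where $\lambda_2$ is the extrapolation length. At coexistence, with bulk pressure $P_0$, the excess grand potential per unit area in units of $2P_0\xi_1$ is

$$\Omega_c[u,v]=\int_0^\infty\mathcal E[u,v]\,dz+\xi^2c\,v(0)^2,\qquad u(0)=0, \tag{1.2}$$

$$\mathcal E=u'^2+\xi^2v'^2+\rho^2+\beta^2u^2v^2,\qquad \rho=\frac{1-u^2-v^2}{\sqrt2}.$$

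Taking moduli does not increase $\Omega_c$, so we assume $u,v\ge0$. Stationary profiles satisfy

$$u''=u(u^2+Kv^2-1),\qquad \xi^2v''=v(v^2+Ku^2-1),\qquad u(0)=0,\quad v'(0)=cv(0). \tag{1.3}$$

The wall tensions $\gamma_{W1}$ and $\gamma_{W2}$ are the infima of $\Omega_c$ over profiles tending to $(1,0)$ and to $(0,1)$, respectively. The interface tension $\gamma_{12}$ is the infimum of $\int_{\mathbb R}\mathcal E\,dz$ over profiles joining $(0,1)$ to $(1,0)$. Concatenating profiles gives

$$\gamma_{W1}\le\gamma_{W2}+\gamma_{12}. \tag{1.4}$$

Wetting is *partial* if this inequality is strict, and *complete* otherwise.

There are two one-component solutions. The *bare state* is $u=\tanh(z/\sqrt2)$, $v=0$. The other is $u=0$, $v=V$, with

$$V=\tanh\frac{z+z_0}{\sqrt2\,\xi},\qquad 1-V_0^2=\sqrt2\,\xi c\,V_0,\qquad V_0=V(0)\in(0,1). \tag{1.5}$$

We write $\gamma_2^0=\Omega_c[0,V]$.

We shall prove that the wetting transition occurs exactly when $V_0$ is the largest zero in $(0,1)$ of the Legendre function

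$$\mathsf P_\nu^\mu(x),\qquad \mu=\sqrt2\,\xi\beta<1,\qquad \nu(\nu+1)=2K\xi^2,\quad \nu>0. \tag{1.6}$$

Locating critical wetting by a sign change of the leading wall-interface interaction is a standard idea. It is also known that two competing decay lengths can produce non-universal exponents [7, 8, 3]. Such large-distance arguments cannot exclude an earlier first-order transition. Our main step is a global uniqueness theorem which does exclude it.

Section 2 classifies the stationary profiles. Section 3 derives the phase diagram and the critical behaviour, and section 4 concludes. The longer computations are in the appendices.

## 2. Stationary profiles in GP theory

A *film* is a solution of (1.3) with $u,v>0$ for $z>0$ and $(u,v)\to(1,0)$. By uniqueness for ordinary differential equations, a minimizer for $\gamma_{W1}$ is either the bare state or a film. A film has $u'(0)>0$ and $v'(0)>0$, and $v<1$ by the maximum principle. It obeys the first integral

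$$u'^2+\xi^2v'^2=\rho^2+\beta^2u^2v^2. \tag{2.1}$$

We use the abbreviations $a=u'/u$, $s=v'/v$ and

$$b=\frac\beta\xi,\qquad p=\frac{\sqrt2}{\xi^2}-b,\qquad q=\sqrt2+2b,\qquad \Lambda_0=\frac pq,\qquad \Lambda_1=\frac{p-b}{q-b}.$$

Note that

$$\Lambda_0<1\iff\beta>\beta_D,\qquad \Lambda_0>0\iff\beta<\frac{\sqrt2}\xi,\qquad \Lambda_1>0\iff\mu<1 .$$

A positive solution of $y''=(k^2+o(1))y$, $k>0$, which decays at infinity has $y'/y\to-k$. In particular, $s\to-b$ for a film.

### a) An angle variable

Both sides of (2.1) are sums of two squares. In a Bogomolny reduction [9] one equates them term by term. We instead keep the angle between the two vectors as an unknown:

$$u'=\rho\cos\chi+\beta uv\sin\chi,\qquad \xi v'=\rho\sin\chi-\beta uv\cos\chi . \tag{2.2}$$

The angle is smooth, and $0<\chi(0)<\pi/2$. Differentiate $\rho=u'\cos\chi+\xi v'\sin\chi$, and insert $u''=u(\beta^2v^2-\sqrt2\rho)$ and $\xi^2v''=v(\beta^2u^2-\sqrt2\rho)$. The terms containing $\rho$ cancel and a factor $\beta uv$ drops out, leaving

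$$\chi'=(\sqrt2+b)\,u\sin\chi-\xi p\,v\cos\chi . \tag{2.3}$$

At large $z$ we have $(\cos\chi)'=-(\sqrt2+b)\sin^2\chi+o(1)$, so $\cos\chi\to\pm1$. The quotient $Z=\sin\chi/v$ obeys

$$Z'=\big[(\sqrt2+b)u\cos\chi-s\big]Z-\xi p\cos^2\chi .$$

If $\cos\chi\to-1$, the bracket tends to $-\sqrt2$ and $Z$ is bounded. Then $\xi s=\rho Z-\beta u\cos\chi\to+\beta$, which is false. Hence $\cos\chi\to1$, and the bracket tends to $q$. Since $|Z|\le1/v=e^{bz+o(z)}$ and $q>b$, the growing solution is absent, and $Z\to\xi\Lambda_0$.

By (2.3), $\cos\chi$ is strictly decreasing at any zero. It is therefore positive everywhere, and we may define

$$r=\frac{u}{\cos\chi},\qquad \Lambda=\frac{u\tan\chi}{\xi v}.$$

Equations (2.2) give $s=\Lambda a-br$. Together with (2.3), this yields

$$\Lambda'=\Lambda(1-\Lambda)a+q(\Lambda-\Lambda_0)r,\qquad \Lambda(0)=0,\quad\Lambda'(0)=c,\quad\Lambda(\infty)=\Lambda_0 . \tag{2.4}$$

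Also $a\to0$ and $r\to1$ at infinity.

### b) The range of $\Lambda$

If $\Lambda_0\le0$, equation (2.4) keeps $\Lambda$ positive for $z>0$. This forces $\Lambda_0=0$. But then $\Lambda'/\Lambda\to q>0$, which contradicts $\Lambda\to0$. The same argument for $1-\Lambda$ excludes $\Lambda_0\ge1$. Films thus require $0<\Lambda_0<1$, which we assume until the end of e).

For $z>0$ we now have $\Lambda'<0$ at $\Lambda=0$ and $\Lambda'>0$ at $\Lambda=1$. A solution which reaches either value cannot return, so $0<\Lambda<1$ and $\sin\chi>0$.

At a first zero of $u'$, equation (2.2) would give $\rho<0$ and hence $u''>0$, which is impossible. Thus $a>0$, and (2.4) gives $\Lambda'>0$ whenever $\Lambda_0\le\Lambda<1$. Since $\Lambda\to\Lambda_0$, we conclude that

$$0<\Lambda<\Lambda_0\qquad(z>0).$$

### c) The reduced system

Introduce

$$\sigma=\sin^2\chi,\qquad Q=\frac{\Lambda'}{1-\Lambda},\qquad n=\frac r\Lambda=\frac{\xi v}{\sin\chi},$$

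and the following functions of $\Lambda$ alone:

$$g=q(\Lambda_0-\Lambda),\qquad G=\frac g{1-\Lambda},\qquad d=\frac{g+b}{\sqrt2}+\Lambda(1-\Lambda),$$

$$\Gamma=\Lambda\big[b(b+\sqrt2\Lambda)+G(g+b\Lambda)\big].$$

Appendix A shows that

$$\Lambda'=(1-\Lambda)Q,\qquad \sigma'=-2(g+b\Lambda)\,n\,\sigma(1-\sigma),\qquad Q'=f:=\frac\Gamma d-Q^2-AnQ-Bn^2 . \tag{2.5}$$

Here $n=n(\Lambda,Q,\sigma)$ is the positive root of

$$(\Lambda^2+\sqrt2\Lambda G+d\sigma)\,n^2+\sqrt2\,Qn=1, \tag{2.6}$$

and $A,B$ depend only on $\Lambda$:

$$d\cdot A=2dG(1+\Lambda)-\sqrt2\,b\Lambda g+\sqrt2\Lambda G(g+b\Lambda)+2b\Lambda^3,$$

$$B=\Lambda G(2G+\sqrt2\Lambda)+\frac\Gamma d(\Lambda^2+\sqrt2\Lambda G).$$

The wall condition is simply $Q=c$ at $\Lambda=0$.

On $[0,\Lambda_0]$ we have $2dG\ge\sqrt2\,bg$. Hence $A>0$ there, and $B>0$ for $\Lambda>0$. By (2.6), $n$ is strictly decreasing in both $Q$ and $\sigma$. This gives the inequality on which the solution rests:

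$$\partial_\sigma f=-(AQ+2Bn)\,\partial_\sigma n>0\qquad\text{for }Q\ge0,\ (\Lambda,Q)\ne(0,0). \tag{2.7}$$

### d) Monotonicity of $\Lambda$

At $Q=0$, appendix A gives

$$f=\Lambda n^2\Big[\sigma(b-G)(b+G+\sqrt2\Lambda+G\Lambda)-(1-\sigma)G(2G+\sqrt2\Lambda)\Big]. \tag{2.8}$$

The function $G$ decreases, and $G<b$ exactly when $\Lambda>\Lambda_1$. Hence, for $\sigma<1$, (2.8) is negative if $0<\Lambda\le\Lambda_1$. For $\max(0,\Lambda_1)<\Lambda<\Lambda_0$ it has the sign of $\sigma/(1-\sigma)-R(\Lambda)$, where

$$R=\frac{G(2G+\sqrt2\Lambda)}{(b-G)(b+G+\sqrt2\Lambda+G\Lambda)} .$$

This function is strictly decreasing (appendix A).

Suppose $Q$ has a first zero $z_1$, so that $f\le0$ there. Since $\Lambda(z_1)<\Lambda(\infty)$, the minimum of $\Lambda$ on $[z_1,\infty)$ is attained at some $z_2$. At that point $Q=0$ and $f\ge0$, so $\Lambda(z_2)>\Lambda_1$. As $\sigma$ is strictly decreasing,

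$$\frac{\sigma(z_1)}{1-\sigma(z_1)}\ge\frac{\sigma(z_2)}{1-\sigma(z_2)}\ge R(\Lambda(z_2))\ge R(\Lambda(z_1))\ge\frac{\sigma(z_1)}{1-\sigma(z_1)} .$$

Thus $z_2=z_1$, and $f=0$ there. But then $Q''=(\partial_\sigma f)\sigma'<0$, so $z_2$ is not a minimum. This contradiction proves that $Q>0$ along every film.

### e) Ordering of films

We may now use $\Lambda$ as the independent variable:

$$\frac{dQ}{d\Lambda}=\frac{f}{(1-\Lambda)Q},\qquad \frac{d\sigma}{d\Lambda}=-\frac{2(g+b\Lambda)\sigma(1-\sigma)}{1-\Lambda}\,\frac nQ . \tag{2.9}$$

For $Q>0$ and $0\le\sigma\le1$, the first right-hand side is strictly increasing in $\sigma$, and the second is nondecreasing in $Q$. The difference $(\delta Q,\delta\sigma)$ of two solutions therefore obeys a linear system with nonnegative off-diagonal coefficients. We obtain Kamke's comparison principle [10] in the following form.

> **(C)** If $\delta Q\ge0$ and $\delta\sigma>0$ at some $\Lambda$, then $\delta Q>0$ and $\delta\sigma>0$ at all larger $\Lambda$ for which both solutions exist.

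Every film tends to the fixed point $(\Lambda,Q,\sigma)=(\Lambda_0,0,0)$ of (2.5). With $x=\Lambda-\Lambda_0$, the linearization there is

$$x'=(1-\Lambda_0)Q,\qquad Q'=2bQ+\frac{\sqrt2\,q\,x}{1-\Lambda_0}+\frac{\Gamma(\Lambda_0)}{\Lambda_0^2}\sigma,\qquad\sigma'=-2b\sigma .$$

Its eigenvalues are $q$, $-\sqrt2$ and $-2b$. The stable plane is

$$Q=-\frac{\sqrt2\,x}{1-\Lambda_0}-\frac{\Gamma(\Lambda_0)}{\Lambda_0^2(q+2b)}\,\sigma .$$

The local stable manifold is thus a graph on which $Q$ strictly decreases with $\sigma$ at fixed $\Lambda$. Two orbits on it cannot have both $\delta Q>0$ and $\delta\sigma>0$. Applying (C) to two films, labelled I and II, we find

$$\sigma_{\rm I}(0)>\sigma_{\rm II}(0)\quad\Longrightarrow\quad c_{\rm I}<c_{\rm II}. \tag{2.10}$$

Since $c$ and $\sigma(0)$ determine the orbit, each $c$ admits at most one film.

### f) The infinitesimal film

Following [2], we linearize about the bare state. The equation $\xi^2\psi''=(K\tanh^2(z/\sqrt2)-1)\psi$ has the decaying solution

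$$\psi=\mathsf P_{\bar\nu}^{-\bar\mu}\big(\tanh(z/\sqrt2)\big),\qquad \bar\mu=\sqrt2\,b,\qquad\bar\nu(\bar\nu+1)=2K/\xi^2,\quad\bar\nu>0.$$

The condition $0<\Lambda_0<1$ is equivalent to $\bar\mu<\bar\nu<\bar\mu+1$. For $\bar\nu=\bar\mu+1$, the solution is proportional to $\psi_D=\tanh(z/\sqrt2)\,\mathrm{sech}^{\bar\mu}(z/\sqrt2)$. Sturm comparison then shows that $\psi>0$ on $[0,\infty)$ for $\bar\nu<\bar\mu+1$. From [11, §14.5(i)], with $\mathsf\Gamma$ denoting Euler's function,

$$c_N:=\frac{\psi'(0)}{\psi(0)}=-\sqrt2\;\frac{\mathsf\Gamma\big(1+\frac{\bar\nu+\bar\mu}2\big)\,\mathsf\Gamma\big(\frac{1+\bar\mu-\bar\nu}2\big)}{\mathsf\Gamma\big(\frac{1+\bar\nu+\bar\mu}2\big)\,\mathsf\Gamma\big(\frac{\bar\mu-\bar\nu}2\big)}>0\qquad(\beta_D<\beta<\sqrt2/\xi). \tag{2.11}$$

We put $c_N=\infty$ for $\beta\le\beta_D$, and $c_N=0$ for $\beta\ge\sqrt2/\xi$.

The bare state is unstable whenever $c<c_N$. In the range of (2.11), the second variation in the direction $v=\psi$ equals $\xi^2(c-c_N)\psi(0)^2$. For $\beta\le\beta_D$, it is nonpositive in the direction $\psi_D$. This function violates the Robin condition and so cannot minimize the quadratic form, which therefore takes negative values.

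Now let $0<\Lambda_0<1$. Set $r=u=\tanh(z/\sqrt2)$, $s=\psi'/\psi$ and $\Lambda=(s+bu)/a$. Substitution gives the differential equation (2.4), with $\Lambda(0)=0$ and $\Lambda'(0)=c_N$. Because $\Lambda a\to0$, we have $\Lambda=o(e^{\sqrt2z})$. Since $q>\sqrt2$, this forces $\Lambda\to\Lambda_0$.

The arguments of b) and c) apply and give an orbit of (2.5) with $\sigma\equiv0$. On it $Q>0$, because (2.8) is negative and $\Lambda$ can have no local minimum. The proof of (2.10) applies to this orbit as well. Hence every film has $c<c_N$.

### g) The infinitely thick film

Suppose that $0<\Lambda_0<1$ and $\mu<1$, so that $0<\Lambda_1<\Lambda_0$. In the invariant plane $\sigma=1$ we have $n=\xi v$, and (2.5) is equivalent to

$$v'=\frac{1-v^2}{\sqrt2\,\xi},\qquad \Lambda'=(1-\Lambda)s+(\sqrt2+b)\,\xi v\,\Lambda(\Lambda-\Lambda_1). \tag{2.12}$$

Substitution shows that $a=\beta v+s/\Lambda$ obeys $a'+a^2=Kv^2-1$.

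The fixed point $v=1$, $\Lambda=\Lambda_1$ is a saddle, with eigenvalues $-\sqrt2/\xi$ and

$$\omega=\frac{\sqrt2}\xi-2\beta=2\beta\,\frac{1-\mu}{\mu}>0 .$$

Near $\Lambda_1$, its stable curve is a smooth graph $Q=Q_*(\Lambda)$, with $Q_*(\Lambda_1)=0$ and $(1-\Lambda_1)Q_*'(\Lambda_1)=-\sqrt2/\xi$.

Follow the branch with $v<1$, $\Lambda<\Lambda_1$ backwards in $z$. On it $Q$ stays positive, because (2.8) is negative for $\sigma=1$ and $0<\Lambda<\Lambda_1$. Moreover, $\Lambda$ reaches zero before $v$ does, because $\int s\,dz$ diverges as $v\to0$. At that point $a\to+\infty$.

The function $U=\exp\int a\,dz$ solves $U''=(Kv^2-1)U$, and $a-\beta=O(e^{-\sqrt2z/\xi})$. Since $2\beta<\sqrt2/\xi$, this excludes any admixture of the solution decaying as $e^{-\beta z}$. Hence [11, §14.3(i)]

$$U\propto\mathsf P_\nu^\mu(v)\propto e^{\beta z}\eta_+(v),\qquad \eta_+(x)={}_2F_1\Big(-\nu,\nu+1;1-\mu;\frac{1-x}2\Big). \tag{2.13}$$

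It follows that $\eta_+$ has a largest zero $x_*$ in $(0,1)$, and that $\Lambda=0$ precisely at $v=x_*$. There $Q=s$, so

$$c_W:=Q_*(0)=\frac{1-x_*^2}{\sqrt2\,\xi\,x_*}\qquad\Big(\beta_D<\beta<\frac1{\sqrt2\,\xi}\Big). \tag{2.14}$$

We put $c_W=\infty$ for $\beta\le\beta_D$, and $c_W=0$ in the remaining case $\beta>\beta_D$, $\mu\ge1$.

Suppose a film had $Q\le Q_*$ at some $\Lambda<\Lambda_1$. Then (C) would give $Q(\Lambda_1)\le Q_*(\Lambda_1)=0$, contrary to d). Thus

$$Q>Q_*\quad\text{on }[0,\Lambda_1). \tag{2.15}$$

The same holds for the orbit of f). We have proved the following.

> **Statement 1.** A film can exist only if $c_W<c<c_N$, and it is then unique. Moreover, $c_W<c_N$ whenever $\beta_D<\beta<\sqrt2/\xi$.

## 3. Surface tensions and the wetting transition

### a) The phase diagram

If (1.4) is strict, then $\gamma_{W1}$ is attained. To see this, take a minimizing sequence with values in $[0,1]^2$. A subsequence converges locally uniformly to a profile of finite energy, which must tend to $(1,0)$ or to $(0,1)$. In the first case the limit is a minimizer, by lower semicontinuity. In the second case the sequence passes arbitrarily close to $(0,1)$, and cutting it there gives $\gamma_{W1}\ge\gamma_{W2}+\gamma_{12}$.

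The same argument applies with 1 and 2 interchanged. With translations fixed by $u(0)=v(0)$, it also gives a positive minimizer for $\gamma_{12}$; see also [12].

In appendix B we construct trial profiles which prove two implications:

$$c>c_W\quad\Longrightarrow\quad\gamma_{W1}<\gamma_2^0+\gamma_{12}, \tag{3.1}$$

$$\gamma_{W2}<\gamma_2^0\quad\Longrightarrow\quad\gamma_{W1}<\gamma_{W2}+\gamma_{12}. \tag{3.2}$$

Let $c>c_W$. Since $\gamma_{W2}\le\gamma_2^0$, these implications show that wetting is partial, so a minimizer exists. If $c\ge c_N$, there is no film and the minimizer is the bare state. If $c<c_N$, the bare state is unstable and the minimizer is the unique film.

Let $c\le c_W$. There is no film, and the bare state is unstable because $c<c_N$. No minimizer exists, so (1.4) is an equality. By (3.2), $\gamma_{W2}=\gamma_2^0$.

> **Statement 2.** For all $K>1$, $\xi>0$ and $0<c<\infty$:
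>
> (i) If $c\ge c_N$, wetting is partial and the unique ground state is the bare state.
>
> (ii) If $c_W<c<c_N$, wetting is partial. Exactly one film exists, and it is the unique ground state.
>
> (iii) If $c\le c_W$, wetting is complete and $\gamma_{W1}=\gamma_2^0+\gamma_{12}$.

For $c>c_W$, compactness and uniqueness make the ground state continuous in $c$. In particular, nucleation at $c_N$ is continuous.

As an infimum of affine functions of $c$, the tension $\gamma_{W1}$ is concave, and $\xi^2v(0)^2$ is a supergradient. The same reasoning applies to $\gamma_2^0$. Hence

$$\frac{d\gamma_{W1}}{dc}=\xi^2v(0)^2\quad(c>c_W),\qquad \frac{d\gamma_{W1}}{dc}=\frac{d\gamma_2^0}{dc}=\xi^2V_0^2\quad(c<c_W). \tag{3.3}$$

This gives the exact counterpart of the inequality in [5]. The chain

$$\gamma_{W1}(\text{Neumann})<\gamma_{W1}(\text{Robin})<\gamma_{W1}(\text{Dirichlet})$$

holds if and only if $c<c_N$. For $c\ge c_N$, the last two tensions both equal $2\sqrt2/3$. The chain compares different walls, so it does not imply that the Robin ground state is unstable.

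### b) Shape of the wetting boundary

At fixed $\xi$, the threshold (2.14) strictly decreases with $K$. To prove this, write $\eta=\eta_+(V(z))$, extending $V$ to the whole line. Then

$$(e^{2\beta z}\eta')'=-Ke^{2\beta z}(1-V^2)\eta,\qquad e^{2\beta z}\eta'\to0\quad(z\to\infty). \tag{3.4}$$

Beyond the last zero of $\eta$ we thus have $\eta'>0$. There $y=\eta/\eta'$ starts from zero and satisfies

$$y'=1+2\beta y+K(1-V^2)y^2,\qquad y\sim\frac{\omega}{K(1-V^2)}\quad(z\to\infty).$$

If increasing $K$ did not move the zero to the right, the differential equation would make $y$ larger thereafter. The asymptotic formula makes it smaller. Hence $x_*$ increases with $K$, and $c_W$ decreases.

As $\mu\uparrow1$, the series (2.13) gives $x_*\to1$. For $\xi\le1$ and $\beta\downarrow\beta_D$, we have $\nu+\mu\to1$ and $\eta_+\to x\,[(1+x)/2]^{-\mu}$, so $x_*\to0$. Therefore, for $\xi\le1$, every $c$ has exactly one wetting point $K_W$, with

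$$1+\beta_D^2<K_W<1+\frac1{2\xi^2}.$$

The lower bound is approached as $c\to\infty$, which recovers (1.1). The upper bound is approached as $c\to0$. For $\xi>1$, a wetting point exists exactly when $c<\lim_{K\downarrow1}c_W$. A Robin wall can thus be wetted by the condensate with the longer healing length.

On the curve $K\xi^2=1$, the function $\eta_+$ is linear and $x_*=\mu$. The result becomes elementary:

$$c_W=\frac{2-K}{2\sqrt{K-1}},\qquad 1<K<2 .$$

For example, the wall $c=1/\sqrt2$ used in [5] has a wetting point at $K=\xi^{-2}=3-\sqrt3$.

### c) Critical behaviour

Fix $K$ and $\xi$ with $0<c_W<\infty$, and let $t=c-c_W\downarrow0$. The film thickness $\ell$ is the point where $u=v$. It is unique, because $u/v=\xi\Lambda\sqrt{(1-\sigma)/\sigma}$ is increasing. The singular part of the tension is

$$S=\gamma_2^0+\gamma_{12}-\gamma_{W1}.$$

Below, $C$ denotes positive constants independent of $t$, and $\asymp$ means equality up to such factors.

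First, $\sigma(0)\to1$. Indeed, $\sigma(0)$ increases as $t\downarrow0$, by (2.10). If its limit were less than 1, the limiting orbit would have $Q<Q_*$ at small $\Lambda>0$ by (C), contrary to (2.15).

By (2.5), $Q'\le\Gamma/d-Q^2$. So $Q$ is bounded, and $n$ is bounded below. Therefore $w=\ln[\sigma/(1-\sigma)]$ satisfies

$$w'=-2(g+b\Lambda)n\le-1/C .$$

Let $z_1$ now denote the point where $\sigma=1/2$. On $[0,z_1]$, the orbit stays in a fixed compact set on which $n$ and $f$ are smooth. In particular $|w'|\le C$ there, so $z_1\to\infty$. We claim that

$$\int_0^{z_1}\big(Q+(1-\sigma)+|\Lambda-\Lambda_1|\big)\,dz\le C. \tag{3.5}$$

The integral of $Q$ is at most $-\ln(1-\Lambda_0)$. That of $1-\sigma$ is bounded because $w'\le-1/C$. Where $\Lambda<\Lambda_1$, (2.15) gives $\Lambda_1-\Lambda\le CQ$. Where $\Lambda>\Lambda_1$, (2.8) gives

$$\Lambda-\Lambda_1\le Cf(\Lambda,0,1)\le CQ'+C(Q+1-\sigma),$$

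and the integral of the right-hand side is bounded. This proves (3.5).

Consequently, any smooth function of $(\Lambda,Q,\sigma)$ differs from its value at $(\Lambda_1,0,1)$ by a term whose integral over $[0,z_1]$ is bounded. At that point $(g+b\Lambda)n=\beta$. Hence $w(z)=2\beta(z_1-z)+O(1)$, that is,

$$1-\sigma(z)\asymp e^{-2\beta(z_1-z)}\qquad(0\le z\le z_1). \tag{3.6}$$

By (3.5), $\Lambda$ exceeds $\Lambda_1/2$ beyond a bounded distance from the wall. So $w(\ell)=2\ln(\xi\Lambda(\ell))=O(1)$, and $\ell=z_1+O(1)$.

Choose $\delta>0$ so small that $Q_*$ is defined and negative on $(\Lambda_1,\Lambda_1+\delta]$. Let $z_2$ be the last point of $[0,z_1]$ with $\Lambda\le\Lambda_1+\delta$. By (3.5), $z_1-z_2=O(1)$. On $[0,z_2]$, the difference $\Xi=Q-Q_*(\Lambda)$ is positive and bounded, and $\Xi(0)=t$. Since $f(\Lambda,Q_*,1)=(1-\Lambda)Q_*Q_*'$, we have

$$\Xi'=\tilde\omega\,\Xi-k\,(1-\sigma),$$

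$$\tilde\omega=\int_0^1\partial_Qf(\Lambda,Q_*+\theta\Xi,1)\,d\theta-(1-\Lambda)Q_*',\qquad k=\frac{f(\Lambda,Q,1)-f(\Lambda,Q,\sigma)}{1-\sigma}.$$

By (2.7) and (2.15), $k\asymp1$. At the saddle, $\partial_Qf$ is the sum $\omega-\sqrt2/\xi$ of the two eigenvalues, so $\tilde\omega=\omega$ there. Thus $\int_0^z\tilde\omega=\omega z+O(1)$ by (3.5). Integration gives

$$t=\Xi(z_2)\,e^{-\int_0^{z_2}\tilde\omega}+\int_0^{z_2}k(1-\sigma)\,e^{-\int_0^z\tilde\omega}\,dz\;\asymp\;\int_0^\ell e^{-\omega z-2\beta(\ell-z)}\,dz . \tag{3.7}$$

In the last step both terms are positive, and the first is at most a constant times the second.

Finally, (2.2) at the wall reads $1-v(0)^2=\sqrt2\,\xi\,c\,v(0)/\sqrt{\sigma(0)}$. Comparing with (1.5), and using (3.3) and (3.6), we get

$$\frac{dS}{dc}=\xi^2\big[V_0^2-v(0)^2\big]\asymp1-\sigma(0)\asymp e^{-2\beta\ell},\qquad S(c_W)=0 .$$

The integral (3.7) is of order $e^{-2\beta\ell}$, $\ell e^{-2\beta\ell}$ or $e^{-\omega\ell}$, according as $\mu<1/2$, $\mu=1/2$ or $\mu>1/2$. We arrive at our last result.

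> **Statement 3.** The wetting transition is critical at every point of the boundary (2.14): $d\gamma_{W1}/dc$ is continuous and $\ell$ diverges continuously. As $t=c-c_W\downarrow0$,
>
> | Range | $\ell$, up to $O(1)$ | $S$, up to bounded factors |
> |---|---|---|
> | $\mu<1/2$ | $\ln(1/t)/(2\beta)$ | $t^2$ |
> | $\mu=1/2$ | $[\ln(1/t)+\ln\ln(1/t)]/(2\beta)$ | $t^2/\ln(1/t)$ |
> | $1/2<\mu<1$ | $\ln(1/t)/\omega$ | $t^{1/(1-\mu)}$ |

The exponent of $S$ is $2-\alpha_s$. It varies continuously along the boundary and diverges in the Neumann limit $c_W\to0$. At the example point of b), $\mu^2=1-1/\sqrt3$ and $2-\alpha_s\approx2.86$.

## 4. Conclusion and outlook

We have solved the wetting problem for the Dirichlet-Robin wall of [5] in GP theory.

a) The stationary equations reduce to the order-preserving system (2.9). An adsorbed film is unique and is always the ground state, so there are no metastable or unstable planar films.

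b) The nucleation and wetting boundaries are (2.11) and (2.14). They are distinct for every finite $c>0$, whereas they coincide at the Dirichlet wall of [1, 2].

c) Wetting is critical for every finite $c>0$, however large. Its exponent is $\max\{2,1/(1-\mu)\}$, with a logarithmic correction at $\mu=1/2$. To our knowledge, earlier results on critical wetting of two condensates were approximate or perturbative.

d) The ordering of tensions found in [5] holds in the full theory precisely for $c<c_N$.

These results concern mean-field theory at two-phase coexistence. Away from coexistence, the first integral is no longer of the form (2.1), and prewetting requires another argument. Walls with Robin conditions for both condensates, attractive walls ($c<0$) and fluctuations are also not covered.

## Appendix A. Derivation of the reduced system

Put $F=\Lambda a$, $Y=\xi^2v^2=n^2\sigma$ and $j=\Lambda G$. Then $u^2=\Lambda^2(n^2-Y)$. Equations (2.2)–(2.4) give

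$$\rho=nF-b\Lambda Y,\qquad \chi'=-(g+b\Lambda)n\sin\chi\cos\chi,\qquad \Lambda'=(1-\Lambda)F-g\Lambda n .$$

The second relation is the equation for $\sigma$ in (2.5). The third says that $F=Q+jn$.

Note that $d=\xi^{-2}-\Lambda^2-\sqrt2\,b\Lambda$. Inserting the definition of $\rho$ into the first relation gives

$$d\cdot Y=1-\sqrt2\,nQ-(\Lambda^2+\sqrt2j)n^2, \tag{A.1}$$

which is (2.6).

Now differentiate $n=u/(\Lambda\cos\chi)$ and $F=\Lambda a$, using $a'=b^2Y-\sqrt2\rho-a^2$:

$$n'=nF+gn^2-(g+b\Lambda)Y,\qquad F'=-F^2-(g+\sqrt2\Lambda)nF+b\Lambda(b+\sqrt2\Lambda)Y .$$

Also $g+j=G$ and $j'=(G-q\Lambda)Q$. Hence $Q'=F'-jn'-j'n$ equals

$$Q'=-Q^2-(2j+2G-2b\Lambda)nQ-j(2G+\sqrt2\Lambda)n^2+\Gamma Y . \tag{A.2}$$

Eliminating $Y$ by (A.1) gives (2.5), with the stated $B$ and with $A=2j+2G-2b\Lambda+\sqrt2\,\Gamma/d$. The identity $b+\sqrt2\Lambda-\sqrt2\,d=\sqrt2\Lambda^2-g$ brings $A$ to the form stated in section 2. The same computation holds for the orbit of section 2 f), with $Y=0$ and $\cos\chi=1$.

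To obtain (2.8), set $Q=0$ and $Y=n^2\sigma$ in (A.2), and use

$$b(b+\sqrt2\Lambda)+G(g+b\Lambda)-G(2G+\sqrt2\Lambda)=(b-G)D,\qquad D=b+G+\sqrt2\Lambda+G\Lambda .$$

It remains to show that $R$ decreases when $0<G<b$. Put $N=2G+\sqrt2\Lambda$. Then

$$\frac{d\ln R}{d\Lambda}=\frac{dG}{d\Lambda}\Big[\frac1G+\frac1{b-G}+\frac2N-\frac{1+\Lambda}D\Big]+\frac{\sqrt2}N-\frac{\sqrt2+G}D .$$

The bracket exceeds $1/G$, because $2D-(1+\Lambda)N=2b+\sqrt2\Lambda(1-\Lambda)>0$. Moreover, $dG/d\Lambda=-(q-G)/(1-\Lambda)<-\sqrt2$. Therefore

$$\frac{d\ln R}{d\Lambda}<-\frac{\sqrt2}G+\frac{\sqrt2}{2G}<0.$$

## Appendix B. Trial profiles

Let $(\hat u,\hat v)$ be a positive minimizer for $\gamma_{12}$, translated a distance $L$ to the right, and put $\varepsilon=\hat u(0)$. As $z\to-\infty$, $\hat u'/\hat u\to\beta$. Hence, as $L\to\infty$,

$$\varepsilon=e^{-\beta L+o(L)},\qquad \hat u/\varepsilon\to e^{\beta z},\qquad \hat v\to1,$$

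the last two locally uniformly. We use the energy density in the form

$$\mathcal E=\xi^2v'^2+\tfrac12(1-v^2)^2+u'^2+(Kv^2-1)u^2+\tfrac12u^4 .$$

**Proof of (3.1).** We use the product decomposition of Lassoued and Mironescu [13]. For any $\phi$, the equation for $V$ gives

$$\mathcal E[0,V\phi]-\mathcal E[0,V]=\xi^2V^2\phi'^2+\tfrac12V^4(1-\phi^2)^2+\xi^2\big[VV'(\phi^2-1)\big]' . \tag{B.1}$$

On integration, the last term cancels the change in the wall energy. In particular, $\gamma_2^0$ is the minimum of $\Omega_c[0,v]$.

Take $u=\hat u\eta$ and $v=V\hat v$, where $\eta(0)=0$ and $\eta=1$ outside a bounded interval. Use (B.1) with $\phi=\hat v$, the bound $V\le1$, and the equation for $\hat u$. This gives

$$\Omega_c[u,v]-\gamma_2^0\le\int_0^\infty\Big\{\mathcal E[\hat u,\hat v]+\hat u^2\eta'^2+\tfrac12\hat u^4(1-\eta^2)^2-K(1-V^2)\hat u^2\hat v^2\eta^2\Big\}dz+\hat u(0)\hat u'(0).$$

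The equation for $\hat u$ also gives

$$\int_{-\infty}^0\mathcal E[\hat u,\hat v]\,dz\ge\hat u(0)\hat u'(0)-\tfrac12\int_{-\infty}^0\hat u^4\,dz .$$

Both quartic terms are $O(\varepsilon^4)$. Combining the two inequalities and applying Fatou's lemma to the negative term, we obtain

$$\limsup_{L\to\infty}\frac{\Omega_c[u,v]-\gamma_2^0-\gamma_{12}}{\varepsilon^2}\le I[\eta]:=\int_0^\infty e^{2\beta z}\big[\eta'^2-K(1-V^2)\eta^2\big]dz .$$

If $\mu\ge1$, then $I[\eta]=-\infty$, because $1-V^2\asymp e^{-\sqrt2z/\xi}$.

If $\mu<1$ and $c>c_W$, then $V_0<x_*$, so $V(z_*)=x_*$ at some $z_*>0$. Take $\eta=\eta_+(V)$ for $z>z_*$ and $\eta=0$ otherwise. By (3.4), $I[\eta]=0$. Add a small multiple of a bump $\varphi$ with $\varphi(z_*)>0$ and $\varphi(0)=0$. The first variation is $-2e^{2\beta z_*}\eta'(z_*+0)\varphi(z_*)<0$, so $I$ becomes negative. It stays negative if $\eta$ is made constant beyond a sufficiently distant point, and we normalize that constant to 1. This proves (3.1).

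**Proof of (3.2).** If $\gamma_{W2}$ is not attained, then $\gamma_{W2}=\gamma_{W1}+\gamma_{12}$ and the conclusion is immediate. Otherwise let $(u_2,v_2)$ be a minimizer. Since $\gamma_{W2}<\gamma_2^0$, we have $u_2>0$ for $z>0$, and so $u_2=e^{-\beta z+o(z)}$.

Put $\eta=\min(z,1)$, and let

$$u_+=\max(u_2,\hat u\eta),\quad u_-=\min(u_2,\hat u\eta),\quad v_+=\max(v_2,\hat v),\quad v_-=\min(v_2,\hat v).$$

The only coupling in $\mathcal E$ is $Ku^2v^2$. The rearrangement inequality therefore gives

$$\mathcal E[u_+,v_-]+\mathcal E[u_-,v_+]\le\mathcal E[u_2,v_2]+\mathcal E[\hat u\eta,\hat v]$$

almost everywhere. The pair $(u_+,v_-)$ is admissible for $\gamma_{W1}$, and $v_-(0)\le v_2(0)$. Hence

$$\gamma_{W1}\le\gamma_{W2}+\gamma_{12}+O(\varepsilon^2)-\int_{L/2}^\infty\mathcal E[u_-,v_+]\,dz .$$

For large $L$ we have $v_+\ge1/2$ on the range of integration. There

$$\mathcal E[u_-,v_+]\ge u_-'^2+\tfrac14\beta^2u_-^2\ge\tfrac12\beta\,|(u_-^2)'| .$$

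The integral is thus at least $\tfrac12\beta\,u_-(L/2)^2=e^{-\beta L+o(L)}$. This dominates $\varepsilon^2=e^{-2\beta L+o(L)}$, which proves (3.2).
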